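# Two Short Reductions for Tetris with Just One Piece Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MIT Hardness Group proved that Tetris clearing and survival are NP-hard under the Super Rotation System when the player receives a specified number of copies of one tetromino other than O. We give a short, self-contained proof of this theorem. For clearing, one reduction from 3SAT handles all piece types at once by encoding the truth assignment in the order in which rows disappear. It also works for O pieces, which settles an open problem. For survival, one reduction from planar 3SAT handles all six types, with one small gadget for each shape up to reflection.

## 1 Introduction

In Tetris, tetrominoes (I, O, T, S, Z, J, L) arrive one at a time above a rectangular board. The player moves each piece left, right and down, and rotates it, until it locks on top of a filled cell or the floor. Full rows then vanish, and the rows above them move down.

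In the perfect-information version of the game [BDH+04], the input is an initial board and the whole piece sequence. **Survival** asks whether the player can place every piece without losing. **Clearing** asks whether the player can also finish with an empty board.

The first NP-hardness proof used five piece types [BDH+04]. Later work treated other polyominoes [DDE+17] and any two tetrominoes [MIT24]. The MIT Hardness Group [MIT26] then proved both problems hard for each single tetromino except O. Ishibashi, Yoshinaka and Shinohara [IYS26] have since proved that survival is hard for O. Clearing with O remained open, and [MIT26] suggested that it might be in P.

### 1.1 Our Results

We reprove the main theorem of [MIT26].

**Theorem 1.1.** *For each P ∈ {I, J, L, S, T, Z}, Tetris clearing and Tetris survival under the Super Rotation System are NP-hard, even if the sequence consists of a specified number of P pieces.*

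The original proof has four clearing constructions, each with its own gadgets and maneuvers, and then adapts them to survival. Three of the four simulate graph orientation by tilings, so they must determine every tiling of every gadget.

We use one reduction for each objective and never enumerate tilings.

- **Clearing.** We group cells into blocks that behave like single squares, whatever the piece type. All the logic lies in the order of row clears. The proof also covers O.
- **Survival.** The only delicate part is a switch with two exits, of which at most one can ever be used. We give four switches, each drawn in at most seven rows and nine columns.

Several ideas come from [MIT26]. For clearing, these are the exact piece count, the piece-shaped hole split between the top and bottom of the board, and passages that open when rows clear. For survival, we follow the plan of their proof for S: a planar formula, a first piece that enables one route and blocks another, a large empty region for each clause, and a checkerboard that prevents row clears. Chaining variables by one-way passages is standard for platform games [ADGV15]. The block simulation, the encoding by clearing order and the four switches are new, as far as we know.

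### 1.2 Outline

Section 2 gives the rules of movement, and Section 3 states the two problems we reduce from. Section 4 proves the clearing half of Theorem 1.1, and Section 5 proves the survival half. Section 6 lists open problems.

## 2 Rotation System

We use the model of [MIT26]. A piece appears in open space above the top row and may make any number of moves before it locks. The player loses if a piece locks with a cell above the top row. Our proofs hold whether this is checked before or after full rows vanish.

In the **Super Rotation System (SRS)**, a piece has four states 0, R, 2, L, in clockwise order. States 0 and 2 are **flat**, and states R and L are **upright**. The O piece does not rotate.

```
        0      R      2      L
       .x.    .x.    ...    .x.
  T    xox    .ox    xox    xo.
       ...    .x.    .x.    .x.

       x..    .xx    ...    .x.
  J    xox    .o.    xox    .o.
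       ...    .x.    ..x    xx.

       .xx    .x.    ...    x..
  S    xo.    .ox    .ox    xo.
       ...    ..x    xx.    .x.
```
**Figure 1.** The states of T, J and S. The cell `o` is the center.

We write, for example, $T_R(x,y)$ for the position of a T in state R with center $(x,y)$. The $y$-axis points up.

A rotation tries five **tests** in order and takes the first whose cells are all empty. If there is none, the piece stays where it is. We write $\xrightarrow{k}$ for a rotation that succeeds on test $k$.

| Rotation | Test 1 | Test 2 | Test 3 | Test 4 | Test 5 |
|---|---|---|---|---|---|
| flat → R | (0,0) | (−1,0) | (−1,1) | (0,−2) | (−1,−2) |
| flat → L | (0,0) | (1,0) | (1,1) | (0,−2) | (1,−2) |
| R → flat | (0,0) | (1,0) | (1,−1) | (0,2) | (1,2) |
| L → flat | (0,0) | (−1,0) | (−1,−1) | (0,2) | (−1,2) |

**Table 1.** Displacement of the center for J, L, S, T and Z.

| Rotation | Test 1 | Test 2 | Test 3 | Test 4 | Test 5 |
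|---|---|---|---|---|---|
| R → 0 | (−2,2) | (0,2) | (−3,2) | (0,3) | (−3,0) |
| R → 2 | (−2,1) | (−3,1) | (0,1) | (−3,3) | (0,0) |
| L → 0 | (−1,2) | (0,2) | (−3,2) | (0,0) | (−3,3) |
| L → 2 | (−1,1) | (−3,1) | (0,1) | (−3,0) | (0,3) |

**Table 2.** The SRS tests for an upright I on cells (0,0), …, (0,3). Each entry is the leftmost cell of the flat position tried. The reverse rotations try the same relative placements.

Table 1 is symmetric under left–right reflection. Hence the results for L and Z follow from those for J and S by reflecting the board, and we do not treat them separately.

Two cells **touch** if they are equal or share an edge or a corner.

**Lemma 2.1.** *After any move, some cell of the new position touches some cell of the old one.*

*Proof.* This is clear for translations. For a rotating I, the two positions share a cell by Table 2.

Any other rotation joins a flat position, centered at the origin say, to an upright position centered at some $(u,v)$ with $|v|\le 2$. In state R we have $u\in\{-1,0\}$, and the piece occupies columns $u$ and $u+1$. In state L we have $u\in\{0,1\}$, and it occupies columns $u-1$ and $u$. So it lies within columns $-1,0,1$. It has a cell in each of the rows $v-1,v,v+1$, and one of these cells touches the origin. ∎

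## 3 SAT

Our clearing reduction starts from **3SAT** [Coo71]. Our survival reduction starts from the following problem, which is NP-complete by de Berg and Khosravi [dBK12]. We turn their drawing by a quarter turn.

**Problem 3.1 (Planar Monotone Rectilinear 3SAT).** We are given a CNF formula in which each clause has at most three literals, either all positive or all negative. We are also given a drawing without crossings in which:

1. the variables are disjoint segments of one vertical line;
2. the clauses are vertical segments, positive ones to the left of that line and negative ones to the right;
3. a horizontal **leg** joins each clause to each of its variables.

Is the formula satisfiable?

In both reductions the formula $\varphi$ has $n\ge1$ variables and $m\ge1$ clauses.

## 4 Clearing

**Theorem 4.1.** *For every tetromino P, including O, Tetris clearing under SRS with a specified number of P pieces is NP-hard.*

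### 4.1 General Structure

Figure 2 shows a **brick** for each piece type, tiled by one or two flat pieces. A **block** is three bricks side by side. A **band** is a horizontal sequence of blocks, so it has one row for I and two rows otherwise.

```
    I       O       J       T        S
  1111    1122    1222    1112-    -1122
          1122    1112    -1222    1122-
```
**Figure 2.** Bricks. Equal digits form one tile, and dashes belong to neighboring bricks.

The board is a stack of aligned bands, which makes it a grid of blocks. We call the columns of this grid **lanes**. Each block is initially either full or empty. A **slot** is a maximal run of initially empty blocks in one band. The top band is the **lid**.

To the right of the grid we add twelve filled columns. Below everything we add filled rows, called the **tail**: three rows for I and one otherwise.

We then carve out one copy of P, the **key**, in the middle of the added columns. The key is an upright I, an O, or a piece in state $J_2$, $T_2$ or $S_0$. Its top row is carved from the top row of the board, and the rest of it from the tail.

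We call the initially empty cells **holes**. If there are $M$ holes, the player receives $M/4$ pieces.

The next lemma lets the player treat blocks as single squares.

**Lemma 4.2.** *Suppose that every block is full or empty. Let β be an empty block that rests on a full block or on the tail. Suppose that β can be reached from above the board by steps left, right and down through empty blocks. Then the player can fill exactly the cells of β.*

*Proof.* Fix a shortest such path. Turn each piece to the flat state of its tile while it is above the board. It can then follow the path by translations, sliding along bands and descending through middle bricks. Every tile of β has a cell directly on top of the full block or tail below, so pieces can lock there. Every tile meets all rows of its band, so no row clears before the last tile is placed.

If the path enters β from the side, slide the tiles in, farthest first. Nothing obstructs them, because the tiles have the same left-to-right order in both rows.

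If the path enters from above, first place the tiles of the two outer bricks, farthest first. Each is lowered into the middle brick and slid sideways. Then fill the middle brick:

- For I, O and J, drop the tiles in numerical order.
- For T, lower tile 2 one column left of its place and slide it right. Then drop tile 1.
- For S, drop tile 2. Choose coordinates so that tile 1 is $S_0(0,0)$. From the empty space above, play
$$S_0(-1,2)\xrightarrow{1}S_R(-1,2)\xrightarrow{3}S_2(0,1).$$
In the second rotation, tests 1 and 2 hit the filled cell $(-1,1)$. The final position covers tile 1. ∎

The last move in each case also fills the key, once its two parts are adjacent and open from above.

### 4.2 Gadgets

Order the $2n$ literals as $x_1,\bar x_1,\dots,x_n,\bar x_n$. From top to bottom, the bands are
$$\text{Lid},\ \ \text{Bridge},\ \ \text{Yes}(x_1),\ \text{No}(x_1),\ \dots,\ \text{Yes}(\bar x_n),\ \text{No}(\bar x_n),\ \ \text{Shield},\ \ \text{Base}.$$
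The Yes and No bands are the **literal bands**. Making a literal $\ell$ true will correspond to clearing No($\ell$) before Yes($\ell$).

We place side by side one timer gadget, one gadget for each clause, and one gadget for each variable (Figure 3). Named lanes alternate with unnamed lanes across the whole grid, and the two outermost lanes are unnamed. Every slot starts and ends at a named lane. We write $[u,v]$ for the slot that runs from lane $u$ to lane $v$. All blocks not listed below are full.

```
            timer   clause    variable x
              g     p   q     c   a   b   t   b'  a'  c'
Lid           .     . # #     . # # # . # # # . # # # .
Bridge        #     # # #     . . . # # # # # # # . . .
 (higher)     .     . # #     # # . # . # # # . # . # #
Yes(x)        .     . . .     # # . # # # # # . # . # #
No(x)         .     . # #     # # . . . . . # . # . # #
Yes(not x)    .     . # #     # # # # # # # # # # . # #
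No(not x)     .     . # #     # # # # # # . . . . . # #
 (lower)      .     . # #     # # # # # # # # # # # # #
Shield        .     # # #     # # # # # # # # # # # # #
Base          #     # # .     # # # # # # . # # # # # #
```
**Figure 3.** The three gadgets. Each symbol is a block, full (`#`) or empty (`.`). The clause shown has the single literal $x$.

**Timer.** Lane $g$ is empty in Lid, in every literal band, and in Shield.

**Clause.** Lane $p$ is empty in Lid and in every literal band. For each literal $\ell$ of the clause, the slot in Yes($\ell$) is widened to $[p,q]$. Lane $q$ is empty in Base, and this block is the clause's **socket**.

**Variable.** The literal $\ell=x$ uses lanes $c,a,b$. The literal $\ell=\bar x$ uses $c',a',b'$ in the mirror-image way. The slots for $\ell$ are:

- lane $c$ and lane $b$ in Lid;
- $[c,a]$ in Bridge;
- lane $a$ and lane $b$ in each literal band above Yes($\ell$);
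- lane $a$ in Yes($\ell$);
- $[a,t]$ in No($\ell$).

Lane $t$ is also empty in Base, and this block is the variable's socket.

A clause socket can be reached only if one of the clause's literals is true. A variable socket can be reached only if one of the variable's two literals is false. The Bridge gives temporary access to the No slots, so that they can be filled for the true literals, and the timer ends this access before any socket is exposed.

The board has $O(n)$ rows and $O(n+m)$ columns. Every row contains both a hole and a filled cell.

### 4.3 Correctness

**Lemma 4.3.** *If the board can be cleared, then φ is satisfiable.*

*Proof.* Every original row must be cleared, and filling the holes takes all $M$ cells of the given pieces. So every piece locks entirely inside holes. Call a band **alive** while at least one of its rows remains.

*The lid outlives all other bands.* The key has at most three cells in the top row. A piece that covers one of them must therefore extend into the next remaining row. Only the tail has holes there, so all other bands are gone by then.

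*Pieces follow chains of slots.* Touching cells lie in the same band or in consecutive living bands, and in the same or adjacent lanes. Slots end at named lanes, so two slots with touching cells share a lane. Now consider a piece that locks in a slot σ below the lid. By Lemma 2.1, at that moment there is a **chain** of slots from a slot of the lid to σ, in which neighboring slots lie in consecutive living bands and share a lane. A chain stays within one gadget.

*Bridge dies before Shield.* To clear Shield, the player must reach its slot by a chain in lane $g$. Bridge has no slot in this lane.

Call a literal $\ell$ **chosen** if, at some time, Yes($\ell$) is alive and No($\ell$) is not.

*Every clause has a chosen literal.* Consider a chain to the clause's socket. The slot before the socket contains lane $q$, so it lies in Yes($\ell$) for some literal $\ell$ of the clause. This band is directly above Base at that moment, so No($\ell$) is gone.

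*No variable has both literals chosen.* Consider a chain to the socket of $x$. Shield has no slot in this gadget, so Shield is gone, and hence so is Bridge. The lid slots in lanes $c$ and $c'$ then lead nowhere, so the chain starts in lane $b$ or $b'$. Say it starts in $b$; the other case is the same with $\bar x$.

The chain can leave lane $b$ only through the slot of No($x$). It enters that slot from another slot in lane $b$, and all of those lie above Yes($x$). So at this moment Yes($x$) is gone while No($x$) is alive. Thus $x$ is never chosen.

Any assignment that makes the chosen literals true satisfies φ. ∎

**Lemma 4.4.** *If φ is satisfiable, then the board can be cleared.*

*Proof.* Fix a satisfying assignment. We fill blocks by Lemma 4.2, always filling a lane from the bottom up and a slot from its far ends toward the point of entry. The lid is left until Step 4.

1. **Remove Bridge.** For each literal $\ell$, pieces can enter at lane $c$, cross Bridge, and descend lane $a$ to No($\ell$). If $\ell$ is true, fill the whole slot $[a,t]$ of No($\ell$). If $\ell$ is false, fill only its block in lane $a$. The band below is full in these lanes. Then fill the rest of lane $a$ and the slot $[c,a]$. When this is done for all literals, Bridge clears.

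2. **Remove Shield.** Fill lane $g$. Shield clears. Every literal band remains, because its blocks in the lanes $p$ are still empty.

3. **Remove the literal bands, from the bottom up.** When we come to $\ell$, the band No($\ell$) rests on Base. The only empty blocks of Yes($\ell$) and No($\ell$) are in the clause gadgets and, if $\ell$ is false, in the slot $[a,t]$ of No($\ell$). First fill the blocks of No($\ell$) in the lanes $p$.

   - *If $\ell$ is true,* No($\ell$) clears and Yes($\ell$) rests on Base. Go through its slots $[p,q]$ and fill the sockets below them that are still empty. Then fill the rest of Yes($\ell$), which clears.
   - *If $\ell$ is false,* No($\ell$) remains. Fill the rest of Yes($\ell$), which clears. Lane $b$ now leads into No($\ell$). Go through it to fill the variable's socket. Then fill the rest of No($\ell$), which clears.

   In both cases, finish by filling lane $b$ of $\ell$ in the remaining literal bands. This lane stands on a full block of Base. If Base clears at some point in this step, the tail provides the support from then on.

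4. **Remove the lid.** Every clause has a true literal and every variable has a false one. So all sockets have been filled and Base has cleared. Fill the slots of the lid, which clears its lower row if it has two. The two parts of the key are now adjacent, and one more piece clears the board.

Each hole was filled once and no other cell was used, so we placed exactly $M/4$ pieces. ∎

Lemmas 4.3 and 4.4 prove Theorem 4.1.

### 4.4 Aside: Other Rotation Systems

Lemma 4.3 uses SRS only through Lemma 2.1. For I, O, J, L and T, Lemma 4.4 rotates pieces only in open space. So for these five pieces, clearing is NP-hard under every rotation system that allows free rotation in open space and satisfies Lemma 2.1. In particular, no kicks are needed.

## 5 Survival

**Theorem 5.1.** *For each P ∈ {I, J, L, S, T, Z}, Tetris survival under SRS with a specified number of P pieces is NP-hard.*

We reduce from Problem 3.1. No row of the board will ever clear, so a locked piece stays in place for the rest of the game.

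### 5.1 Gadgets

#### 5.1.1 Corridors, Chutes and Reservoirs

A **corridor** is a horizontal or vertical passage of width 10. In it, a piece can take any state and can travel left, right and down.

A **chute** is a vertical passage of width 2 and length 20. An upright piece can fall through it, but no piece can climb it. Indeed, by Lemma 2.1, a climbing piece would have to make some upward move entirely inside the chute. Only rotations move a piece up, and every rotation involves a flat position, which is at least three cells wide.

A **reservoir** is an empty $s\times s$ square entered from the top, where $s>12$ is even. The player can place $s(s-12)/4$ pieces in it, as follows. Divide it into $s/2$ strips of width 2, and drop $(s-12)/2$ upright pieces into each strip. For I, alternate between the two columns. For J, T and S, alternate between states L and R. A stack of $k$ such pieces has height at most $2k+2$, so the top ten rows stay free for moving.

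#### 5.1.2 Switches

Figure 4 shows the **switches**. Cells marked `#` are filled and all others are empty. Extend each picture by repeating its outermost rows and columns ten more times.

Each switch then has two exits, marked `A` and `B`, and two unmarked entrances. A piece **takes** an exit when it moves, inside the switch, from a position with no cell of that exit to a position with one.

```
 I    -2 -1  0  1  2  3  4  5        T    -4 -3 -2 -1  0  1  2  3  4
  3    #  #  .  #  #  .  #  #         1    #  #  .  .  #  .  .  #  #
  2    #  #  a  .  .  b  #  #         0    #  #  .  a  z  b  .  #  #
  1    #  #  a  .  .  b  #  #        -1    #  A  .  .  #  .  .  B  #
  0    A  A  .  #  #  .  B  B        -2    #  A  #  #  #  #  #  B  #
 -1    #  #  #  #  #  #  #  #        -3    #  A  A  #  #  #  B  B  #


 S    -4 -3 -2 -1  0  1  2  3        J    -3 -2 -1  0  1  2  3  4  5
  1    #  #  .  .  #  .  .  #         1    #  #  #  #  .  .  #  #  #
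  0    #  #  .  a  z  b  .  #         0    #  #  #  z  b  .  #  #  #
 -1    #  #  .  .  b  .  .  #        -1    .  .  .  .  b  .  .  .  B
 -2    #  A  A  #  #  .  #  #        -2    .  a  a  a  #  #  B  B  B
 -3    #  A  A  #  #  B  B  #        -3    #  #  #  .  #  #  #  #  #
                                     -4    #  #  #  A  #  #  #  #  #
                                     -5    #  #  A  A  #  #  #  #  #
```
**Figure 4.** The four switches, with coordinates. The cell `z` is (0,0).

The four switches work in the same way. Each exit requires a late test of some rotation, and an earlier test succeeds unless a locked piece blocks it. The blocking piece then obstructs the other exit.

**Lemma 5.2.** *For either exit, the player can lock one piece in the switch so that any number of later pieces can pass from an entrance through that exit.*

*Proof.* For I, lock an upright piece at the bottom of one shaft. Bring each later piece to the bottom of the other shaft in state L. Then L → 2 takes exit A from the left shaft, and L → 0 takes exit B from the right shaft, both by test 4.

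For the other pieces, use the table below. Each starting position can be reached from an entrance by translations. Every skipped test hits a `#` cell or, in the last column, the filled cell `z`.

| Piece, side | Start | If `z` is empty: park | If `z` is filled: exit |
|---|---|---|---|
| T, A | $T_L(-1,0)$ | $\xrightarrow{1}T_0(-1,0)$ | $\xrightarrow{3}T_0(-2,-1)\xrightarrow{5}T_R(-3,-3)$ |
| T, B | $T_R(1,0)$ | $\xrightarrow{1}T_0(1,0)$ | $\xrightarrow{3}T_0(2,-1)\xrightarrow{5}T_L(3,-3)$ |
| S, A | $S_L(-1,0)$ | $\xrightarrow{1}S_2(-1,0)$ | $\xrightarrow{3}S_2(-2,-1)\xrightarrow{5}S_R(-3,-3)$ |
| S, B | $S_L(2,0)$ | $\xrightarrow{2}S_0(1,0)$, down, $\xrightarrow{2}S_R(0,-1)$ | $\xrightarrow{3}S_0(1,-1)\xrightarrow{4}S_R(1,-3)$ |
| J, A | $J_0(-1,-2)$ | $\xrightarrow{3}J_L(0,-1)$ | $\xrightarrow{5}J_L(0,-4)$ |
| J, B | $J_R(1,0)$ | $\xrightarrow{1}J_2(1,0)$ | $\xrightarrow{3}J_2(2,-1)$ |

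Each parked position rests on a `#` cell, covers `z`, and avoids the exit route of the other side. So parking a piece on one side opens the exit on the other. From the last position listed, the piece leaves by translations. ∎

**Lemma 5.3.** *If no row clears, then at most one exit of a switch is ever taken.*

*Proof.* We prove the following statement, along with its counterpart in which the roles of the two sides are exchanged.

> When a piece takes exit A, no `a` cell is filled and some `b` cell is filled.

Filled cells stay filled, so these two statements imply the lemma.

Below we consider only positions that avoid the `#` cells. In each case we list the positions that meet the exit. None of them can be reached by a translation from a position outside the list, so the exit must be taken by a rotation. We use two facts about such a rotation:

- Its start and target are empty, and each earlier test contains a filled cell.
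- By Table 1, a rotation from an upright state lowers the center only on test 3, and then by one row.

**Piece I.** The positions meeting A are flat and lie in row 0. To rotate into one, the piece must stand at the bottom of the left shaft, covering both `a` cells, and must use test 4 or 5.

By Table 2, test 2 or test 3 consists of the four cells from `a` to `b` in row 1 or row 2. So a locked piece meets those cells. It avoids `a`, so it is upright in the right shaft and covers a `b` cell. The same argument applies to B.

**Piece T.** The switch is symmetric, so consider B. The positions meeting B are $T_0(2,-1)$ and upright positions centered at height at most $-3$. A rotation into one of the latter starts from a flat position centered at height at most $-1$. The only such position on this side is $T_0(2,-1)$, which already meets B. So B is taken by rotating into $T_0(2,-1)$.

All upright positions outside the exits are centered at height at least 0. Hence the rotation is $T_R(1,0)\xrightarrow{3}T_0(2,-1)$, and its start covers `b`. Test 1 is $T_0(1,0)$, whose only cell outside the start is `z`. So a locked piece covers `z`, and since it avoids `b`, it covers `a`.

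**Piece S.** The neighbors of `z` that are not `#` cells are exactly the `a` and `b` cells. So it suffices to show that `z` is filled and that the start covers the marked cells of its own side.

*Exit A.* The positions meeting A are the upright ones inside its shaft and the flat one on the cells of $S_2(-2,-1)$. A rotation into the former starts from a flat position centered in column $-3$ or $-2$. Only the flat position just named qualifies, so A is taken by rotating into it.

This rotation starts upright in the left entrance shaft, at height at least 0. So it is $S_L(-1,0)\xrightarrow{3}S_2(-2,-1)$, and its start covers `a`. Test 1 is $S_2(-1,0)$, whose only cell outside the start and target is `z`.

*Exit B.* The positions meeting B are $S_R(1,y)$ and $S_L(2,y)$ with $y\le-3$. A rotation into one starts from a flat position centered in column 1 or 2, at height at most $-1$. The only such position is $S_0(1,-1)$, which covers both `b` cells.

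The rotation is therefore test 4 into $S_R(1,-3)$ or test 5 into $S_L(2,-3)$. The earlier tests include $S_R(0,-1)$ or $S_L(1,-1)$, respectively. These two have the same cells, and only `z` lies outside the start and target.

**Piece J.** A piece that covers `z` or $(0,-1)$ must cover an `a` or `b` cell. Otherwise it would consist of cells from `z` and the left part of row $-1$, and would be an I or an L. So it suffices to show that `z` or $(0,-1)$ is filled and that the start covers the marked cells of its own side.

*Exit A.* The positions meeting A are $J_L(0,y)$ with $y\le-4$ and $J_R(-1,y)$ with $y\le-6$. A rotation into one starts from a flat position centered in column $-1$ or 0, at height at most $-2$. That center must be $(-1,-2)$. So the start covers all three `a` cells, and the rotation is test 5 into $J_L(0,-4)$. Test 3 is $J_L(0,-1)$, whose cells outside the start are `z` and $(0,-1)$.

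*Exit B.* The positions meeting B are $J_2(x,-1)$ with $x\ge2$ and $J_0(x,-2)$ with $x\ge4$. A rotation into one starts from an upright position centered in a column $x\ge1$, and all of these have height at least 0. So the rotation is $J_R(1,0)\xrightarrow{3}J_2(2,-1)$, and its start covers both `b` cells.

Test 1 is $J_2(1,0)$, whose cells outside the start and target are `z` and $(2,0)$. No locked piece covers $(2,0)$, because each of its neighbors is a `#` cell or lies in the start or target. So `z` is filled. ∎

### 5.2 Putting It All Together

Name the variables $x_1,\dots,x_n$ from top to bottom. Only the order of the coordinates in the drawing matters. We may therefore assume that they are integers of size $O(n+m)$, and that each variable segment extends beyond its legs. Scale the drawing by $3s$, where $s$ is chosen below, and carve the following parts out of a filled board.

```
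                       |
                  +---------+
                  | switch  |
                  +-A-----B-+
                    |     |
   positive <--v----+     +----v--> negative
   clauses          |     |         clauses
                    v     v
                    +--+--+
                       |
                  next switch
```
**Figure 5.** One variable. Lines are corridors, and each `v` is a chute.

- **Variables.** Put a switch at the top of the segment of $x_i$, with corridors leading to both entrances from a point just above it. For $x_1$, join this point to the top of the board. From exits A and B, run two corridors down the left and right sides of the segment. These are the corridors of the literals $x_i$ and $\bar x_i$. For $i<n$, each ends in a chute that leads to the point above the next switch.
- **Legs.** Each leg becomes a corridor from the corridor of its literal to its clause. It is interrupted by one chute, which descends toward the clause.
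- **Clauses.** Each clause segment becomes a corridor whose lower end opens into a reservoir.

When $s$ exceeds a suitable constant, these parts fit without touching except at the stated connections.

Finally, add two checkerboard strips at the side of the board. Each is two columns wide and is bordered by ten filled columns on both sides. A piece can fill an empty cell of a strip only by locking partly above the top row, and it cannot reach both strips at once. So no row clears before the player loses.

The number of empty cells outside the reservoirs is at most $cs$, where $c$ is polynomial in $n+m$ and does not depend on $s$. Choose an even $s>c+12m$ of polynomial size that is large enough for the layout. The player receives
$$N=m\,s(s-12)/4$$
pieces.

### 5.3 Correctness

Suppose that φ is satisfiable. For $i=1,\dots,n$, use Lemma 5.2 to open the exit of the true literal of $x_i$. This also gives access to the next switch. Every reservoir can now be reached through a true literal of its clause, and together the reservoirs hold all the remaining pieces. So the player survives.

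Conversely, suppose that the player places all $N$ pieces. Since $s>c+12m$,
$$4N=ms^2-12ms>(m-1)s^2+cs.$$
Hence some piece enters each reservoir.

By Lemma 2.1, pieces cannot cross walls, and we have seen that they cannot climb chutes. So a reservoir can be reached only from the corridor of one of its clause's literals. That corridor, in turn, can be reached only by taking the corresponding exit of the switch.

Set $x_i$ to true exactly when exit A of its switch is taken. By Lemma 5.3, every literal whose exit is taken is then true. So every clause has a true literal.

This proves Theorem 5.1, and together with Theorem 4.1 it proves Theorem 1.1. ∎

## 6 Open Problems

With Theorem 4.1 and [IYS26], both objectives are now known to be NP-hard for each of the seven tetrominoes.

Our switches depend on the order of the SRS tests, whereas clearing needs no kicks for five of the pieces. Is survival with one rotatable piece type still hard without kicks?

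Both reductions also depend on the specified number of pieces. The question in [MIT26] about an unlimited supply of one tetromino remains open.
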